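\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\title{Compact Symplectic Manifolds with Twist Star Products}
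\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all compact connected symplectic manifolds which admit a star
product induced by a Drinfel'd twist. They are the quotients of symplectic Lie
groups by discrete cocompact groups of left translations, where the
translations may be modified by certain signs on an abelian normal subgroup. In
particular they are aspherical solvmanifolds. The four-manifolds which occur are
exactly the orientable $\TT^2$-bundles over $\TT^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Among the star products of deformation quantization \cite{BFFLS}, those coming
from a symmetry are the easiest to work with. If a real Lie algebra $\lie g$
acts on a manifold $M$ by vector fields and
$\mathcal F\in(\mathcal U(\lie g)\otimes\mathcal U(\lie g))[[\hbar]]$ is a
Drinfel'd twist, then
\begin{equation}\label{eq:twist}
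 f\star_{\mathcal F}g=m\big(\mathcal F^{-1}\triangleright(f\otimes g)\big)
\end{equation}
is a star product, where $m$ is the pointwise multiplication. We call it a
\emph{twist star product}. The same formula deforms all tensor bundles of $M$ at
once, so one would like to know on which manifolds it is available.

For compact connected symplectic manifolds, Bieliavsky, Esposito, Waldmann and
Weber \cite{BEWW} found a necessary condition: some Lie group with a
non-degenerate $r$-matrix has to act transitively and effectively. This excludes
the sphere and the surfaces of higher genus. D'Andrea and Weber \cite{DW} showed
that a symplectic twist star product on a homogeneous $G$-space, based on the
Lie algebra of $G$, is incompatible with equivariant line bundles of non-trivial
Chern class. This excludes $\C\mathrm P^{n-1}$ for twists based on
$\lie{gl}_n(\C)$. A related restriction follows from the work of Boucetta
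\cite{Bou}, who attached a flat torsion-free contravariant connection to every
action of an $r$-matrix. On the positive side there are the well-known examples
$\Gamma\backslash S$, where $\Gamma$ is a cocompact lattice in a Lie group $S$
with a left-invariant symplectic form.

Here we give a condition which is both necessary and sufficient. It involves a
slight extension of the last class of examples.

\begin{definition}[Signed quotient]\label{def:signed}
Let $S$ be a simply connected Lie group with a left-invariant symplectic form,
and let $V=V_1\oplus\dots\oplus V_d$, $d\ge0$, be an orthogonal sum of
symplectic vector spaces. Let $\sigma_j\colon S\to\mathrm{Sp}(V_j)$ and
$\ell_j\colon S\to\R$ be Lie group homomorphisms, and put
$S_\Z=\{s\in S\mid \ell_j(s)\in\Z\text{ for all }j\}$. Let
$\Sigma=V\rtimes S_\Z$ be the group acting on the symplectic manifold
$V\times S$ by
\begin{equation}\label{eq:signed}
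 (v,s)\cdot(w,x)=\Big(v+\sum_j(-1)^{\ell_j(s)}\sigma_j(s)w_j,\;sx\Big).
\end{equation}
A signed quotient is a compact symplectic manifold
$\Gamma\backslash(V\times S)$ with $\Gamma\subseteq\Sigma$ discrete.
\end{definition}

The action \eqref{eq:signed} is free, proper and symplectic. Without the signs
it would be the left multiplication of the symplectic Lie group $V\rtimes S$.

\begin{theorem}\label{thm:main}
For a compact connected symplectic manifold $(M,\omega)$ the following are
equivalent.
\begin{enumerate}
\item $(M,\omega)$ admits a twist star product.
\item Its Poisson structure is induced by a classical $r$-matrix.
\item $(M,\omega)$ is symplectomorphic to a signed quotient.
\end{enumerate}
Moreover, a Lie algebra which acts effectively on $M$ and induces the Poisson
structure through a non-degenerate $r$-matrix is solvable and unimodular.
\end{theorem}

Thus the homogeneous space found in \cite{BEWW} is always a solvmanifold, that
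is, a homogeneous space of a connected solvable Lie group, and its universal
cover is diffeomorphic to a Euclidean space. In dimension four we obtain exactly
the orientable $\TT^2$-bundles over $\TT^2$. Two examples show that the theorem
cannot be simplified in either of the obvious ways: the signs are needed, and
not every symplectic solvmanifold occurs.

The difficulty is that the acting group $G$ need not act locally freely. The
proof first shows that $G\to M$ is a flat principal bundle and that $[\omega]$
comes from the Lie algebra cohomology of $G$. A Levi factor of $G$ would then
produce a torus action on $M$ which is incompatible with $[\omega]^n\neq0$,
where $\dim M=2n$. So $G$ is solvable. Passing to an algebraic hull, we next
write $M$ as a quotient of a nilpotent symplectic Lie group by translations
composed with automorphisms. Finally, the $r$-matrix joins each of these
automorphisms to the identity through Lie algebra endomorphisms, which may
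become singular on the way. An analysis of such curves produces the signs.

We classify manifolds, and do not decide which equivalence classes of star
products on a signed quotient come from twists. As in \cite{BEWW}, Lie algebras
and twists are real. The exception is Proposition~\ref{prop:aspherical}, which
also covers the complex twists of \cite{DW} and excludes all simply connected
compact symplectic manifolds for every Lie algebra.

\section{Preliminaries}

Lie algebras are finite-dimensional, and simply connected includes connected. A
\emph{classical $r$-matrix} is an element $r=\sum r^{ij}\xi_i\otimes\xi_j$ of
$\Lambda^2\lie g$ with
\begin{equation}\label{eq:CYBE}
 [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\end{equation}
Given an action, that is, a homomorphism $\phi$ from $\lie g$ to the vector
fields on $M$, it \emph{induces} the Poisson structure $(\phi\otimes\phi)(r)$.
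We use the following known facts, see \cite{Dri,ES} and \cite[Sect.~2]{BEWW}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item The antisymmetric part of the first order of a twist is a classical
$r$-matrix, and it induces the Poisson structure of \eqref{eq:twist}.
\item (Drinfel'd) Every classical $r$-matrix arises from a twist in this way.
\item Every classical $r$-matrix is a non-degenerate element of
$\Lambda^2\lie g_r$ for a subalgebra $\lie g_r\subseteq\lie g$. A non-degenerate
$r\in\Lambda^2\lie g$ satisfies \eqref{eq:CYBE} if and only if $\Omega=r^{-1}$
is a $2$-cocycle.
\end{enumerate}
\end{proposition}

In particular, the first two conditions of Theorem~\ref{thm:main} are
equivalent. Replacing $\lie g$ by $\phi(\lie g)$ and then by the subalgebra in
\textit{iii.)}, we may always assume that $\phi$ is injective and $r$ is
non-degenerate.

Let $(\lie g,\Omega)$ be a symplectic Lie algebra, that is, $\Omega$ is a
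non-degenerate $2$-cocycle, and let $G$ be its simply connected group. We also
write $\Omega$ for the left-invariant symplectic form on $G$. We recall the
affine action used in \cite{Chu,LM}. The formula
\begin{equation}\label{eq:affine}
 \xi\cdot\mu=\Omega(\xi,\,\cdot\,)-\mu([\xi,\,\cdot\,]),
 \qquad \xi\in\lie g,\ \mu\in\lie g^*,
\end{equation}
integrates to an affine action of $G$ on $\lie g^*$ whose linear part is the
coadjoint action. Put $J(g)=g\cdot0$. Differentiating $J(g\exp s\eta)$ and
$J(\exp(s\xi)g)$ gives
\begin{align}
 \langle \D J_g(g\eta),\xi\rangle&=\Omega(\eta,\Ad_g^{-1}\xi),\label{eq:dJ}\\
 \Omega(\Ad_g^{-1}\xi,\Ad_g^{-1}\eta)
   &=\Omega(\xi,\eta)-\langle J(g),[\xi,\eta]\rangle.\label{eq:AdOmega}
\end{align}
So $J$ is a local diffeomorphism and, up to sign, a momentum map for the left
multiplication. The next statement is from \cite{LM}; we include the short
proof.

\begin{lemma}\label{lem:complete}
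If $\lie g$ is unimodular, then $J\colon G\to\lie g^*$ is a diffeomorphism. It
carries the Poisson structure of $\Omega$ to a polynomial one.
\end{lemma}
\begin{proof}
The determinant of $\xi\mapsto\xi\cdot\mu$ is a polynomial in $\mu$. By
\eqref{eq:AdOmega} it is a non-zero constant on the open set $J(G)$, hence
everywhere. So all orbits are open, the action is transitive, and $J$ is a
covering of $\lie g^*$, hence a diffeomorphism. By \eqref{eq:dJ} and
\eqref{eq:AdOmega}, the Poisson bracket of the linear functions $\xi,\eta$ at
$\mu$ is $\pm(\Omega(\xi,\eta)-\mu([\xi,\eta]))$.
\end{proof}

The existence part of Theorem~\ref{thm:main} is obtained by turning the signs
into rotations.

\begin{proposition}\label{prop:existence}
The Poisson structure of a signed quotient is induced by a classical $r$-matrix.
\end{proposition}
\begin{proof}
Give $V_\C=V\oplus\mathrm iV$ the real symplectic form $\omega_V\oplus\omega_V$.
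Let $s\in S$ act on $V_j\oplus\mathrm iV_j$ by
$\mathrm e^{\mathrm i\pi\ell_j(s)}\sigma_j(s)$. This representation is
symplectic, so the product form on $G=V_\C\rtimes S$ is left-invariant. Let $r$
be the corresponding $r$-matrix. The group $\Sigma$ is a subgroup of $G$
normalizing $\mathrm iV$, and $H=\mathrm iV\rtimes\Gamma$ is closed. The map
$(w,x)\mapsto(\operatorname{Re}w,x)$ is a $\Sigma$-equivariant Poisson map which
identifies $\mathrm iV\backslash G$ with $V\times S$. Hence
$H\backslash G=\Gamma\backslash(V\times S)$, and the right action of $G$ maps
$r$ to the given Poisson structure.
\end{proof}

\section{Twists and solvable actions}

In this section we prove the last assertion of Theorem~\ref{thm:main}. The first
obstruction needs neither compactness nor real coefficients.

\begin{proposition}\label{prop:aspherical}
Let the Poisson structure of a connected symplectic manifold $(M,\omega)$ be
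induced by a classical $r$-matrix of a real Lie algebra, or of a complex Lie
algebra acting by complex vector fields. Then $\omega$ becomes exact on the
universal cover $\widetilde M$.
\end{proposition}
\begin{proof}
Assume that $r$ is non-degenerate. Write $X_i=\phi(\xi_i)$ and
$X_f=\{f,\,\cdot\,\}$. Since $\omega$ is non-degenerate,
$\theta(X_f)=\sum r^{ij}X_i(f)\xi_j$ defines a $\lie g$-valued one-form on $M$,
and $\omega(v,w)=\Omega(\theta v,\theta w)$. A direct computation gives
\[
 \theta(X_{\{f,g\}})-X_f\theta(X_g)+X_g\theta(X_f)
 =\sum r^{ij}r^{kl}\big([X_k,X_i](f)X_j(g)+X_i(f)[X_k,X_j](g)\big)\xi_l .
\]
By \eqref{eq:CYBE} the right side is $[\theta(X_f),\theta(X_g)]$. So $\theta$
satisfies the Maurer--Cartan equation, and on $\widetilde M$ it is the pullback
of the left Maurer--Cartan form under a map $\widetilde M\to G$, with $G$ simply
connected. The lift of $\omega$ is then the pullback of $\Omega$. The latter is
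exact because $H^2(G,\R)=0$ for a simply connected Lie group.
\end{proof}

From now on $(M,\omega)$ is compact and connected of dimension $2n$, and its
Poisson structure is induced by a non-degenerate $r$-matrix of a real Lie
algebra $\lie g$ with $\phi$ injective. The following lemma is a version of the
known obstruction to Hamiltonian actions on symplectically aspherical manifolds,
see Ono \cite{Ono} and Lupton and Oprea \cite{LO}. The action is not assumed to
preserve $\omega$.

\begin{lemma}\label{lem:torus}
Let a compact torus $\TT$ act on $M$, and let $X$ be the vector field of a dense
one-parameter subgroup. If $[\omega]$ has a $\TT$-invariant representative
$\alpha$ with $i_X\alpha$ exact, then $X=0$.
\end{lemma}
\begin{proof}
Write $i_X\alpha=-\D f$; the function $f$ is invariant. We claim that, after
adding a constant to $f$, there is an invariant one-form $\eta$ with
$\eta(X)=f$. If $X$ has no zero, take $\eta=f\langle X,\,\cdot\,\rangle/|X|^2$
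for an invariant metric. Otherwise $\TT$ has a fixed point, so the action lifts
to $\widetilde M$ and commutes with the deck group. By
Proposition~\ref{prop:aspherical} and averaging, the lift of $\alpha$ has an
invariant primitive $\beta$. Then $\D(\beta(X))=\D f$, and we may assume
$\beta(X)=f$. Choose an invariant compactly supported function $\chi$ on
$\widetilde M$ whose deck translates sum to $1$. The sum of the deck translates
of $\chi\beta$ descends to the required form $\eta$.

Now $i_X(\alpha-\D\eta)=0$, so $(\alpha-\D\eta)^n$ vanishes wherever $X\ne0$. If
$X$ is not identically zero this set is dense, which contradicts
$[\omega]^n\ne0$.
\end{proof}

By \cite[Sect.~3]{BEWW}, $\phi$ integrates to a transitive right action of the
simply connected group $G$. After choosing a base point we have
$M=H\backslash G$, and $\pr\colon(G,\Omega)\to(M,\omega)$ is a Poisson map. Let
$H_0$ be the identity component of $H$. Its Lie algebra $\lie h$ contains no
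non-zero ideal of $\lie g$.

\begin{lemma}\label{lem:flat}
The subspace $\lie h\subseteq\lie g$ is symplectic. Let $L$ be the component of
$\{g\in G\mid J(g)|_{\lie h}=0\}$ through $1$, and let $\Gamma=H\cap L$.
\begin{enumerate}
\item $L$ is a leaf of the symplectic orthogonal of the $H_0$-orbits, and the
multiplication $H_0\times L\to G$ is a diffeomorphism.
\item $\Gamma$ is a discrete subgroup preserving $L$, and $H=H_0\rtimes\Gamma$.
\item $\pr$ induces a symplectomorphism $\Gamma\backslash L\to M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a linear surjection maps the Poisson bivector of a symplectic vector
space to a non-degenerate bivector. Then its kernel is symplectic, and it maps
the orthogonal of the kernel symplectically onto the target. Hence the fibres of
$\pr$ are symplectic, and their orthogonals form an $H$-invariant connection. By
\eqref{eq:dJ} this connection is the kernel of the differential of
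$g\mapsto J(g)|_{\lie h}$. So it is flat and $L$ is a leaf. Since
$H_0\backslash G$ is simply connected, $L$ projects diffeomorphically onto it,
which proves \textit{i.)}. The group $H$ permutes the leaves, $H_0$ does so
simply transitively, and $\Gamma$ is the stabilizer of $L$ in $H$. This gives
the other two statements.
\end{proof}

Let $\lie n$ be the nilradical of $\lie g$, let $\lie s$ be a Levi subalgebra,
and let $\lie p$ be the normalizer of $\lie h$. The use of a triangular subgroup
in the next proof is a standard device for compact homogeneous spaces, based on
\cite{Vin}.

\begin{lemma}\label{lem:real}
Every simple ideal of $\lie s$ is isomorphic to $\lie{sl}_2(\R)$. For a suitable
base point we have $\lie n\subseteq\lie p$, and for $x\in\lie h$ all eigenvalues
of $\ad x$ on $\lie g$ are real. They are all zero if $\lie s=0$.
\end{lemma}
\begin{proof}
A real simple Lie algebra other than $\lie{sl}_2(\R)$ contains a copy of
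$\lie{su}(2)$. Such a copy would give an action of $\mathrm{SU}(2)$ on $M$. Let
$\alpha$ be the average of $\omega$. Then
$i_{[X,Y]}\alpha=\D(\alpha(Y,X))$ for fundamental vector fields, so every
$i_X\alpha$ is exact. Lemma~\ref{lem:torus} now contradicts the injectivity of
$\phi$.

Let $\lie b\subseteq\lie s$ be the sum of the upper triangular subalgebras of
the simple ideals. The solvable algebra $\lie n+\lie b$ acts on $\lie g$ with
real eigenvalues. Its group therefore has a fixed point in every non-empty
compact invariant subset of a Grassmannian of $\lie g$. Indeed, for a matrix $x$
with real eigenvalues the line $[\exp(sx)v]$ converges to a fixed line as
$s\to\infty$, and one argues by induction along a chain of subalgebras, each an
ideal of codimension one in the next. The isotropy algebras of the points of $M$
form such a subset. So we may assume $\lie n+\lie b\subseteq\lie p$.

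We have $\lie g/\lie n=\lie s\oplus\lie z$ with $\lie z$ central. The subalgebra
$\lie p/\lie n$ contains $\lie b$, so it is the sum of $\lie b$, some root
spaces and a subspace of $\lie z$. Hence $\lie p$ acts on $\lie g/\lie p$ by
real characters, and trivially if $\lie s=0$. Moreover, $\lie h$ acts trivially
on $\lie p/\lie h$. This proves the assertions for the eigenvalues on
$\lie g/\lie h$.

Put $\lie g_{-1}=\lie g$, $\lie g_0=\lie h$ and
$\lie g_{i+1}=\{x\in\lie g_i\mid[x,\lie g]\subseteq\lie g_i\}$. The intersection
of these spaces is an ideal of $\lie g$ contained in $\lie h$, so it is zero.
For $i\geq0$ the bracket embeds the $\lie h$-module $\lie g_i/\lie g_{i+1}$ into
$\mathrm{Hom}(\lie g/\lie h,\lie g_{i-1}/\lie g_i)$. So the eigenvalues on
$\lie g$ are integer combinations of those on $\lie g/\lie h$.
\end{proof}

We fix such a base point. Then $\lie h$ is solvable with real roots, and $H_0$
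is simply connected by Lemma~\ref{lem:flat}. Hence $\exp\colon\lie h\to H_0$ is
a diffeomorphism. For $x,y\in\lie h$, formula \eqref{eq:dJ} gives
\[
 \langle J(\exp x),y\rangle
 =\Omega\Big(x,\int_0^1\mathrm e^{-s\ad x}y\,\D s\Big).
\]
The operator $\int_0^1\mathrm e^{-s\ad x}\D s$ is invertible on $\lie h$ since
$\ad x$ has real eigenvalues. As $\lie h$ is symplectic, we conclude that
\begin{equation}\label{eq:injective}
 h\in H_0,\quad J(h)|_{\lie h}=0\quad\Longrightarrow\quad h=1 .
\end{equation}

\begin{theorem}\label{thm:solvable}
The Lie algebra $\lie g$ is solvable and unimodular, and
$\lie h\subseteq\lie n\subseteq\lie p$.
\end{theorem}
\begin{proof}
Suppose $\lie s\ne0$. The affine action \eqref{eq:affine} is a representation on
$\lie g^*\oplus\R$, and $\lie{so}(2)\subseteq\lie{sl}_2(\R)$ acts periodically
in every finite-dimensional representation. So there is $0\ne\xi\in\lie s$ such
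that $z=\exp\xi$ acts trivially on $\lie g^*$. Then $z$ is central in $G$, and
$J(zg)=J(g)$ for all $g$. Write $z=hl$ with $h\in H_0$ and $l\in L$. Then
$J(h^{-1})=J(l)$ vanishes on $\lie h$, so $h=1$ by \eqref{eq:injective}. Thus
$z\in L$, and therefore $zL=L$.

Let $\Gamma_1$ be the closure of the group generated by $\Gamma$ and $z$. It
normalizes $\Gamma$ and $H$. It also preserves $L$, so it lies in $L$. Hence
$\Gamma\backslash\Gamma_1$ is closed in $\Gamma\backslash L\cong M$, and
$\Gamma_1/\Gamma$ is a compact Lie group in which the powers of $z$ are dense.
It acts on $\Gamma\backslash G$ and on $M=H\backslash G$ by left multiplication.
Let $\R$ act on both spaces by right multiplication with $\exp(s\xi)$. Together
these give actions of
\[
 \TT=(\R\times\Gamma_1/\Gamma)\big/\langle(1,z^{-1})\rangle .
\]
This is a compact Lie group in which the image of $\R$ is dense, hence a torus.
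The projection $q\colon\Gamma\backslash G\to M$ is equivariant. It is a fibre
bundle with contractible fibre $H_0$, and it has the section
$\Gamma\backslash L$, on which $\Omega$ restricts to $\omega$. Therefore $q^*$
is an isomorphism in cohomology and $q^*[\omega]=[\Omega]$.

By complete reducibility, $\lie s$ fixes a point $\mu_0\in\lie g^*$. By
\eqref{eq:affine}, the closed left-invariant form
$\Omega'=\Omega-\mu_0([\,\cdot\,,\,\cdot\,])$ satisfies $i_\xi\Omega'=0$. It
descends to a $\TT$-invariant form on $\Gamma\backslash G$ which is cohomologous
to $\Omega$. Let $\alpha$ be the $\TT$-average of $\omega$. Then
$q^*\alpha=\Omega'+\D\beta$ with $\beta$ invariant, and so
$q^*(i_{\phi(\xi)}\alpha)=-\D(\beta(\xi))$. Thus $i_{\phi(\xi)}\alpha$ is exact.
Lemma~\ref{lem:torus} gives $\phi(\xi)=0$, a contradiction.

So $\lie g$ is solvable. By Lemma~\ref{lem:real} the elements of $\lie h$ are
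$\ad$-nilpotent, which means $\lie h\subseteq\lie n$. In particular
$\det\Ad=1$ on $H_0$. Now let $\gamma\in\Gamma$. Then $\Ad_\gamma$ is trivial on
$\lie g/\lie p$, because $[\lie g,\lie g]\subseteq\lie n\subseteq\lie p$. It is
symplectic on $\lie h$ by \eqref{eq:AdOmega}. On $\lie p/\lie h$ it has
determinant $\pm1$, because the group $N_G(H_0)/H_0$ contains the cocompact
lattice $H/H_0$ and so is unimodular. Hence the homomorphism
$\det\Ad\colon G\to\R_{>0}$ is trivial on the cocompact subgroup $H$, and
therefore trivial.
\end{proof}

\section{Twists and signed quotients}

We keep the notation of the previous section. The first step replaces $G$ by a
nilpotent group, using the algebraic hull as in \cite{Aus,FG}. For a linear map
$A$ of a symplectic vector space, $A^*$ is defined by
$\Omega(Ax,y)=\Omega(x,A^*y)$.

\begin{lemma}\label{lem:nilpotent}
There exist
\begin{itemize}
\item a simply connected nilpotent symplectic Lie group $U$ with Lie algebra
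$\lie u$, and a homomorphism $\ell\colon U\to\R^k$, whose differential we also
denote by $\ell$;
\item an abelian Lie group $T$ of symplectic automorphisms of $U$ preserving
$\ell$, with $T=T_cT_0$, where $T_c$ is compact and $T_0$ is the identity
component;
\item a closed cocompact subgroup $\Lambda\subseteq\R^k$ and a continuous
homomorphism $\rho\colon\Lambda\to T$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item $L$ is symplectomorphic to $U$, and each element of $\Gamma$ acts as
$y\mapsto u\cdot\rho(\ell(u))(y)$ for some $u\in\ell^{-1}(\Lambda)$.
\item For each $\lambda\in\Lambda$ there is a real-analytic curve
$\psi\colon\R\to\mathrm{End}(\lie u)$ with $\psi(0)=1$ and
$\psi(1)=\rho(\lambda)$, such that all $\psi(s)$ and $\psi(s)^*$ are Lie algebra
endomorphisms which commute with $T$ and preserve $\ell$.
\end{enumerate}
The elements of $T$ are semisimple.
\end{lemma}
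\begin{proof}
Identify $G$ with $\lie g^*$ by Lemma~\ref{lem:complete}. Let $\widehat G$ be
the real Zariski closure of $G$ in the affine group of $\lie g^*$. It preserves
the Poisson structure, which is polynomial. Write
$\widehat G=\widehat U\rtimes\widehat T$, with $\widehat U$ the unipotent
radical and $\widehat T$ a maximal algebraic torus. The torus has a fixed point,
and after conjugation it fixes $0$. So $\widehat U$ acts transitively. The
unipotent radical of the Zariski closure of a connected solvable linear group
has at most the dimension of that group \cite[Lemma~4.36]{Rag}, so $\widehat U$
acts simply transitively. Thus $\widehat U\cong\lie g^*$ is a symplectic Lie
group, on which $\widehat T$ acts by symplectic automorphisms.

The group $N=\exp\lie n$ is a normal unipotent subgroup of $\widehat G$. Since
$[\lie g,\lie g]\subseteq\lie n$, the quotient
$\widehat G/N=\R^k\times\widehat T$ is abelian, where $\R^k=\widehat U/N$. Let
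$\ell\colon\widehat U\to\R^k$ be the projection; it is $\widehat T$-invariant.
As $G$ acts simply transitively on $\widehat G/\widehat T$, the subgroup $G/N$
is the graph of a homomorphism $\rho\colon\R^k\to\widehat T$. That is,
$G=\{u\,\rho(\ell(u))\mid u\in\widehat U\}$.

The normalizer $\widehat P$ of $\lie h$ in $\widehat G$ is algebraic and
contains $N$ and $H$. So
$\Lambda=\{\lambda\mid(\lambda,\rho(\lambda))\in\widehat P/N\}$ is closed and
cocompact in $\R^k$. An algebraic group contains the Jordan components of its
elements and the one-parameter groups through its unipotent elements. Since
$\Lambda$ spans $\R^k$, it follows that $\widehat U\subseteq\widehat P$ and
$\rho(\Lambda)\subseteq\widehat P\cap\widehat T$.

Thus $\lie h$ is a symplectic ideal in the Lie algebra $\widehat{\lie u}$ of
$\widehat U$. The symplectic orthogonal of the $H_0$-orbits is the
left-invariant distribution given by $\lie u=\lie h^\perp$. By
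Lemma~\ref{lem:flat}, $\lie u$ is a subalgebra and $L=U=\exp\lie u$. The group
$\widehat P\cap\widehat T$ preserves $\lie u$; let $T$ be its image in
$\Aut(U)$. Like every diagonalizable real algebraic group,
$\widehat P\cap\widehat T$ is the product of a compact and a connected group, so
$T=T_cT_0$. If $u\rho(\ell(u))\in\Gamma$, then $u\in L=U$ and
$\ell(u)\in\Lambda$. This proves \textit{i.)}.

The projection $\Pi\colon\widehat{\lie u}\to\lie u$ along $\lie h$ is an
orthogonal projection and a Lie algebra homomorphism. It commutes with
$\widehat P\cap\widehat T$, and it preserves $\ell$ because
$\lie h\subseteq\lie n$. Hence $\psi(s)=\Pi\circ\rho(s\lambda)|_{\lie u}$
satisfies $\psi(s)^*=\psi(-s)$ and has all the properties in \textit{ii.)}.
\end{proof}

The curves $\psi$ need not stay invertible. To control this we use the following
identity.

\begin{lemma}\label{lem:jordan}
Let $E=E^*$ be a derivation of a symplectic Lie algebra. Then $[Ex,Ey]=0$ for
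all $x,y$. In particular, $E^2$ is a derivation.
\end{lemma}
\begin{proof}
Consider the trilinear forms in $(x,y,z)$
\[
 c_1=\Omega([y,z],x),\qquad c_2=\Omega([z,x],y),\qquad c_3=\Omega([x,y],z),
\]
whose sum is zero. Let $E_i$ be the operator on trilinear forms which inserts
$E$ into the $i$-th argument. These operators commute, and the hypothesis says
that $E_ic_i=(E_j+E_k)c_i$ for $\{i,j,k\}=\{1,2,3\}$. The operator
$(E_1-E_2-E_3)(E_2-E_1-E_3)$ therefore kills $c_1$ and $c_2$, and maps $c_3$ to
$4E_1E_2c_3$. So $\Omega([Ex,Ey],z)=0$. The last claim follows from
$E^2[x,y]=[E^2x,y]+2[Ex,Ey]+[x,E^2y]$.
\end{proof}

\begin{proposition}\label{prop:signs}
In the situation of Lemma~\ref{lem:nilpotent}, let
$\lambda_1,\dots,\lambda_m\in\Lambda$. Then there is an orthogonal decomposition
$\lie u=\lie a\oplus\lie u_0$ into an abelian ideal $\lie a\subseteq\ker\ell$
and a subalgebra $\lie u_0$, and there are factorizations
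\[
 \rho(\lambda_j)=\delta_j\exp D_j,\qquad j=1,\dots,m,
\]
with the following properties. Each $\delta_j$ is a symplectic automorphism with
$\delta_j^2=1$ which is the identity on $\lie u_0$. Each $D_j$ is a derivation
with $D_j^*=-D_j$ and $\ell D_j=0$. All $\delta_j$ and $D_j$ commute with each
other and with $T$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the group of all $A\in\mathrm{GL}(\lie u)$ such that $A$ and
$A^*$ are automorphisms which commute with $T$ and preserve $\ell$. It is a real
algebraic group, stable under $*$, and $T$ lies in its centre. Its Lie algebra
$\lie d$ consists of those $D$ for which $D$ and $D^*$ are derivations commuting
with $T$ and $\ell D=\ell D^*=0$.

\emph{Step 1: the decomposition.} Put $\mathcal J=\{E\in\lie d\mid E^*=E\}$. By
Lemma~\ref{lem:jordan}, $\mathcal J$ is closed under squaring. So it contains
$EF+FE$ for $E,F\in\mathcal J$, and all polynomials in $E$ without constant
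term. Choose an idempotent $e\in\mathcal J$ of maximal rank, possibly $e=0$, and
put
\[
 f=1-e,\qquad \lie a=\im e,\qquad \lie u_0=\ker e .
\]
As $e$ is a self-adjoint derivation with eigenvalues $0$ and $1$ and $\ell e=0$,
this decomposition is of the required kind. We claim that
\begin{equation}\label{eq:nilpotent}
 E\in\mathcal J,\quad Ee=eE\quad\Longrightarrow\quad
 E|_{\lie u_0}\text{ is nilpotent.}
\end{equation}
Indeed, $fE=E-\frac12(eE+Ee)$ lies in $\mathcal J$. If it were not nilpotent,
some polynomial in $fE$ without constant term would be a non-zero idempotent
$e'$. Then $ee'=e'e=0$, and $e+e'\in\mathcal J$ would be an idempotent of larger
rank.

\emph{Step 2: the restriction to $\lie u_0$.} Let $\mathcal K$ be the identity
component of the group of symplectic elements of $\mathcal G$ which commute with
$e$. Let $\res$ denote restriction to $\lie u_0$, and put $Q=\res(\mathcal K)$.
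We claim that $\res\rho(\lambda)\in Q$ for $\lambda\in\Lambda$.

Take the curve $\psi$ of Lemma~\ref{lem:nilpotent} and put
$A(s)=f\psi(s)|_{\lie u_0}$. Since $e\in\lie d$, the eigenspaces of $\ad e$ give
a decomposition $\lie d=e\lie df\oplus\lie d_0\oplus f\lie de$, where $\lie d_0$
is the centralizer of $e$. For small $s$ we have $\psi(s)\in\mathcal G$, and the
inverse function theorem gives
\[
 \psi(s)=(1+X)\,\Psi\,(1+Y),\qquad
 X\in e\lie df,\quad \Psi\in\exp\lie d_0,\quad Y\in f\lie de,
\]
depending smoothly on $s$, with $\Psi=1$ at $s=0$. As $fX=0$ and $Yf=0$, we get
$A(s)=\res\Psi$. The element $E=\log(\Psi^*\Psi)$ lies in $\mathcal J$ and
commutes with $e$. By \eqref{eq:nilpotent}, $A(s)^*A(s)=\res\exp E$ is unipotent
for small $s$, and by analyticity $A(s)^*A(s)$ is unipotent for all $s\in\R$.
Hence
\[
 \kappa(s)=A(s)\big(A(s)^*A(s)\big)^{-1/2},
\]
defined by the finite binomial series, is an analytic curve in
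$\mathrm{GL}(\lie u_0)$ with $\kappa(0)=1$. For small $s$ it is the restriction
of $\Psi\exp(-E/2)\in\mathcal K$. So $\kappa^{-1}\kappa'$ lies in the Lie
algebra of $Q$ for small $s$, hence for all $s$, and therefore $\kappa(1)\in Q$.
Since $\psi(1)=\rho(\lambda)$ is symplectic and commutes with $e$, we have
$\kappa(1)=\res\rho(\lambda)$. This proves the claim.

\emph{Step 3: the factorization.} Write $\rho(\lambda_j)=c_ja_j$ with
$c_j\in T_c$ and $a_j\in T_0\subseteq\mathcal K$. By Step~2, $\res c_j\in Q$.
Since $\res$ is algebraic, $Q$ is closed in $\mathrm{GL}(\lie u_0)$ and the
kernel of $\res\colon\mathcal K\to Q$ has finitely many components. Therefore a
maximal compact subgroup of $\mathcal K$ maps onto one of $Q$
\cite[Ch.~XV]{Hoch}, and a maximal compact torus $C\subseteq\mathcal K$ maps
onto a maximal compact torus of $Q$. The element $\res c_j$ lies in a compact
central subgroup of the connected group $Q$, hence in every maximal compact
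torus. So we can write $c_j=\varepsilon_jc_j'$ with $c_j'\in C$ and
$\res\varepsilon_j=1$.

The $\varepsilon_j$ lie in the compact abelian group $T_cC$, so they are
semisimple with eigenvalues of modulus one. Let $\delta_j$ be $-1$ on
$\ker(\varepsilon_j+1)$ and $+1$ on $\im(\varepsilon_j+1)$, and let $B_j$ be the
principal logarithm of $\delta_j\varepsilon_j$. Both are real polynomials in
$\varepsilon_j$, the map $\delta_j$ is symplectic, and $B_j^*=-B_j$. The maps
$\delta_j-1$ and $B_j$ vanish on $\lie u_0$, take values in the abelian ideal
$\lie a$, and commute with $\ad\lie u_0$. So $\delta_j$ is an automorphism and
$B_j$ is a derivation with $\ell B_j=0$. Now take
$D_j=B_j+\log c_j'+\log a_j$, with logarithms chosen in the Lie algebras of $C$
and $T_0$. The commutation relations hold because $TC$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:known} and~\ref{prop:existence} and
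Theorem~\ref{thm:solvable}, it remains to show that $M=\Gamma\backslash U$ is a
signed quotient. Choose a basis of $\R^k$ such that
\[
 \Lambda=\Z\lambda_1+\dots+\Z\lambda_m+\R\lambda_{m+1}+\dots+\R\lambda_k ,
\]
and let $s_1,\dots,s_k$ be the corresponding coordinates. For $j\le m$ take
$\delta_j$ and $D_j$ from Proposition~\ref{prop:signs}. For $j>m$ let $D_j$ be
the generator of $s\mapsto\rho(s\lambda_j)$. Then $\rho^+=\exp(\sum_js_jD_j)$ is
a homomorphism from $\R^k$ to the symplectic automorphisms of $U$ preserving
$\ell$, and
\begin{equation}\label{eq:rho}
 \rho(\lambda)=\rho^+(\lambda)\prod_{j\le m}\delta_j^{\,s_j(\lambda)}
 \qquad\text{for }\lambda\in\Lambda .
\end{equation}

Let $\lie u_1$ be the subalgebra fixed by all $\delta_j$, and put
$U_1=\exp\lie u_1$. For $\emptyset\ne I\subseteq\{1,\dots,m\}$ let
$V_I\subseteq\lie a$ be the subspace on which $\delta_j=-1$ for $j\in I$ and
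$\delta_j=1$ for $j\notin I$. Put $V=\bigoplus_IV_I$. Then
$\lie u=V\oplus\lie u_1$ is an orthogonal decomposition into
$\rho^+$-invariant symplectic subspaces, and $V$ is an abelian ideal contained
in $\ker\ell$. The algebra $\lie u_1$ preserves each $V_I$, and it acts
symplectically because $\Omega$ is a cocycle and $V$ is abelian. Hence the
product form on $V\times U_1$ is left-invariant under the identification
$(w,y)\mapsto\exp(w)y$ with $U$, and so equals the symplectic form of $U$.

The set $S=\{x\rho^+(\ell(x))\mid x\in U_1\}$ is a subgroup of
$U\rtimes\Aut(U)$ which acts simply transitively and symplectically on $U_1$. So
$S\cong U_1$ is a simply connected symplectic Lie group. For
$s=x\rho^+(\ell(x))$ define
\[
 \sigma_I(s)=\Ad_x\rho^+(\ell(x))\big|_{V_I},\qquad
 \ell_I(s)=\sum_{j\in I}s_j(\ell(x)).
\]
These are homomorphisms as in Definition~\ref{def:signed}. An element of
$\Gamma$ has the form $\exp(v)\,x\,\rho(\ell(x))$ with $v\in V$, $x\in U_1$ and
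$\ell(x)\in\Lambda$. Then $s=x\rho^+(\ell(x))$ lies in $S_\Z$, and by
\eqref{eq:rho} the element acts on $U=V\times S$ by formula \eqref{eq:signed}.
Thus $\Gamma$ is a discrete subgroup of $\Sigma$.
\end{proof}

\begin{corollary}\label{cor:topology}
Let a compact connected symplectic manifold $M$ admit a twist star product.
\begin{enumerate}
\item $M$ is a solvmanifold with universal cover diffeomorphic to $\R^{2n}$, and
$\pi_1(M)$ is torsion-free and polycyclic.
\item $M$ has a finite Galois cover, with elementary abelian $2$-group of deck
transformations, which is the quotient of a solvable symplectic Lie group by a
lattice. In particular, this cover is parallelizable.
\item If $M$ carries a K\"ahler structure, then with this structure it is
biholomorphic to a finite quotient of a complex torus.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem~\ref{thm:solvable} and the general theory of
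compact solvmanifolds \cite{Mos}. For the second, pass to the subgroup of
$\Gamma$ on which all signs are $+1$; it is a lattice in the solvable group
$V\rtimes S$ constructed above. The third part holds for every aspherical
compact K\"ahler manifold with solvable fundamental group \cite{BC}.
\end{proof}

\subsection{Examples: four-manifolds}

In dimension two only the torus remains, as shown in \cite{BEWW}. The next
dimension also has a complete answer.

\begin{corollary}\label{cor:four}
A compact connected four-manifold carries a symplectic form with a twist star
product if and only if it is diffeomorphic to an orientable $\TT^2$-bundle over
$\TT^2$.
\end{corollary}
\begin{proof}
Since the diffeomorphism group of $\TT^2$ retracts onto the affine group
\cite{EE}, such a bundle is determined by the extension
$0\to\Z^2\to\Gamma\to\Z^2\to0$ of fundamental groups; see also \cite{SF}. Let
$A_1,A_2\in\mathrm{SL}_2(\Z)$ be the monodromies. We realize each such extension
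by a $\TT^2$-bundle which is a signed quotient.

If both $A_i$ are unipotent, then $\Gamma$ is a lattice in a four-dimensional
nilpotent Lie group, and all three such groups have left-invariant symplectic
forms. Otherwise some $A_i$ does not have the eigenvalue $1$. Then
$H^2(\Z^2,\R^2)=0$, so $\Gamma$ is a lattice in $\R^2\rtimes\Z^2$. Write
$A_i=(-1)^{n_i}\exp D_i$, where $D_i\in\lie{sl}_2(\R)$ is a polynomial in $A_i$.
We obtain a signed quotient with $S=V=\R^2$,
$\sigma_1(s)=\exp(s_1D_1+s_2D_2)$ and $\ell_1(s)=n_1s_1+n_2s_2$.

Conversely, let $M$ admit a twist star product. By
Corollary~\ref{cor:topology} its Euler characteristic and signature vanish. As
$M$ is symplectic, $b_2\ge2$, and hence $b_1\ge2$. So $\pi_1(M)$ maps onto
$\Z^2$. The kernel $K$ is torsion-free polycyclic of Hirsch length two, so it is
$\Z^2$ or the Klein bottle group. Since
$H^4(M,\R)=H^2(\Z^2,H^2(K,\R))$ is non-zero, $K=\Z^2$ and the monodromies have
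determinant $1$. By the first part, $\pi_1(M)$ is the fundamental group of an
orientable $\TT^2$-bundle over $\TT^2$ which is a solvmanifold. Compact
solvmanifolds with isomorphic fundamental groups are diffeomorphic \cite{Mos}.
\end{proof}

\subsection{Counterexamples: two simpler criteria}

The first example shows that lattice quotients of symplectic Lie groups do not
suffice.

\begin{example}[The signs are needed]
Let $M$ be the $\TT^2$-bundle over $\TT^2$ with fundamental group
$\Gamma=\Z^2\rtimes\Z^2$ and monodromies
\[
 A_1=\begin{pmatrix}-1&0\\0&-1\end{pmatrix},\qquad
 A_2=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
It has a symplectic twist star product by Corollary~\ref{cor:four}. Suppose that
$M$ is diffeomorphic to $\Gamma\backslash S$ for a simply connected symplectic
Lie group $S$. Then $S$ is unimodular, hence solvable \cite{Chu,LM}, and
$\Gamma$ meets its nilradical $N$ in a lattice \cite{Mos}. The group
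$\Gamma\cap N$ is nilpotent and $\Gamma/(\Gamma\cap N)$ is torsion-free abelian.
So $\Gamma\cap N$ is either the fibre group $\Z^2$ or an extension of $\Z$ by it
with non-trivial unipotent monodromy.

In the first case $S$ acts on $N=\R^2$ through an abelian group containing
$A_2$, so it preserves the line $\ker(A_2-1)$. In the second case this line is
the centre of the Heisenberg group $N$, and is again preserved. The connected
group $S$ acts on the line by positive scalars, whereas $A_1$ acts by $-1$. This
is a contradiction.
\end{example}

The second example shows that the first two parts of
Corollary~\ref{cor:topology} are not sufficient, even together.

\begin{example}[A symplectic solvmanifold without twist]
Let $K$ be the Kodaira--Thurston nilmanifold with a left-invariant symplectic
form. Its Lie algebra is $\lie{heis}_3\oplus\R$. Let $M$ be the quotient of
$K\times K\times\R^2/\Z^2$ by the free symplectic involution
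\[
 (x,y,a,b)\mapsto(y,x,a+\tfrac12,b).
\]
This is a solvmanifold. Indeed, write $X',X''$ for the copies on the two factors
of a left-invariant vector field $X$ on $K$. The fields $\partial_a$,
$\partial_b$, $X'+X''$, $\cos(2\pi a)(X'-X'')$ and $\sin(2\pi a)(X'-X'')$
descend to $M$, span every tangent space, and generate a finite-dimensional
solvable Lie algebra. The double cover of $M$ has a twist star product. We claim
that $M$ has none, for any symplectic form.

Otherwise $\Gamma=\pi_1(M)\subseteq U\rtimes T$ as in
Lemma~\ref{lem:nilpotent}. Each $\delta_j$ is joined to the identity through the
automorphisms of $\lie u_\C$ which are $1$ on $\ker(\delta_j-1)$ and a non-zero
scalar on $\ker(\delta_j+1)$. By \eqref{eq:rho}, $\Gamma$ therefore acts on
$\lie u$ through the identity component of $\Aut(\lie u_\C)$.

Choose a normal nilpotent subgroup $\Gamma'\subseteq\Gamma$ of finite index
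whose Zariski closure in $U\rtimes\Aut(U)$ is Zariski connected. This closure is
$U'\times T'$ with $U'\subseteq U$ and $T'$ a torus, which fixes a point
$y\in U$. The group $\Gamma'$ has cohomological dimension $\dim U$ and acts
freely and properly on the contractible manifold $U'y$, so $U'=U$. Then $T'$
commutes with $U$ and fixes $y$, so it is trivial. Thus $\Gamma'$ is a lattice
in $U$. It follows that $\lie u=\lie{heis}_3\oplus\lie{heis}_3\oplus\R^4$, and
that some element of $\Gamma$ exchanges the two Heisenberg summands.

The functionals $\mu$ on $[\lie u_\C,\lie u_\C]$ for which
$\mu([\,\cdot\,,\,\cdot\,])$ has rank at most two form two lines. This element
exchanges them, while the identity component of $\Aut(\lie u_\C)$ preserves each
of them. This is a contradiction.
\end{example}

\end{document}
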